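# Non-Existence of Universal Graphs of Bounded Degree for Two Queues and Three Stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** No countable graph of bounded degree contains every connected graph of maximum degree 3 which has a layout with two queues and a layout with three stacks. This remains true when coarse embeddings, or just regular maps, are allowed. One graph of this kind, of asymptotic dimension 1 and subexponential growth, embeds coarsely in no locally compact second countable group. A finite graph containing all such graphs on at most $n$ vertices has at least $n^{1+c/\log\log n}$ edges. (The first result fails for one queue and for two stacks.)

## §0 Introduction

Let $\mathfrak K$ be a class of countable connected graphs whose degrees have a common bound. Our problem is whether $\mathfrak K$ has a *host*, that is, a countable graph of bounded degree into which every member of $\mathfrak K$ embeds. The host need not belong to $\mathfrak K$. We may ask for embeddings as subgraphs, for coarse embeddings, or for regular maps (Definition 2.1). The last notion includes the other two.

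Call a graph *subcubic* if its degrees are at most 3. There are three cases to compare.

**Case 1:** the members of $\mathfrak K$ are planar. This covers queue number 1 [HR] and stack number at most 2 [BK].

**Case 2:** $\mathfrak K$ consists of the connected subcubic graphs

- **2a:** of queue number $\le k$, where $k\ge2$; or
- **2b:** of stack number $\le k$, where $k\ge3$; or
- **2c:** of twin-width $\le k$, where $k$ is a large enough constant.

**Case 3:** $\mathfrak K$ consists of all connected graphs with a given degree bound $d\ge3$.

In Case 1 circle packings provide a host (see 2.11). In Case 3 there is none: Lehner [Le] proved this for subgraphs, answering a question of Huynh, Mohar, Šámal, Thomassen and Wood [HMSTW]. Recently Tucker-Drob [TD] used regular maps of cubic graphs to show that no locally compact second countable group coarsely contains every finitely generated group. The question of which spaces embed coarsely in groups had been studied in [BNW].

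The known obstruction is a count. Once the image of one vertex is fixed, only exponentially many connected $n$-vertex graphs map regularly, with given constants, into a given graph of bounded degree. The number of cubic graphs is superexponential.

This count says nothing in Case 2. For example, a queue is determined by how many of its edges leave each vertex to the left and to the right. So there are at most $256^n$ subcubic graphs of queue number $\le2$ on $n$ vertices, up to isomorphism. For stacks and twin-width see [BGKTW]. Lower bounds for universal graphs of some classes with exponentially many members appear in [BDSZZ], following [HH], but those classes are generated by random families chosen for the purpose.

Case 2 is thus a natural remaining part of the problem, although we do not know a place where it is posed separately. We settle it:

$(*)_1$ In Case 2 there is no host, even for regular maps, and even if countably many hosts may share the work.

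$(*)_2$ Some connected subcubic graph of queue number $\le2$, stack number $\le3$, asymptotic dimension 1 and subexponential growth embeds coarsely in no locally compact second countable group.

$(*)_3$ A graph containing all subcubic graphs with at most $n$ vertices, queue number $\le2$ and stack number $\le3$ has at least $n^{1+c/\log\log n}$ edges.

Case 2c follows from Case 2a, because bounded queue number implies bounded twin-width [BGKTW]. By Case 1, the numbers 2 and 3 in $(*)_1$ are best possible.

In §1 we construct a few increasing maps such that any embedding preserving them is forced to preserve a vast number of other pairs. In §2 we turn these maps into subcubic graphs and prove $(*)_1$ and $(*)_2$. The finite bounds are in §3.

The maps of §1 are an ordered version of iterated random lifts [AL], [BL]. Replacing one coordinate at a time is the hybrid argument of cryptography [GM]. Reducing many queues to two queues, or three stacks, by routing through trees is an idea of Dujmović and Wood [DW].

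**Notation:** $\log$ has base 2. The set of sequences of length $s$ from $S$ is ${}^sS$. Sequences of equal length are ordered lexicographically and added coordinatewise, and $u^\frown v$ is concatenation. In $\Pr_{a,b,\dots}$ the variables are independent and uniform on their finite ranges. We often use that a ball of integer radius $\ell$, in a graph of maximum degree $D$, has at most $(D+1)^\ell$ vertices.

## §1 Increasing Maps Generic for a Given Relation

A union bound over all embeddings of the final graph is too expensive to control its coarse structure. We therefore apply a separate union bound at each level of a tree, to maps defined on that level only, and then average.

**1.1 Definition.** Let $A\ge2$ and $r\ge1$ be integers.

1) For $s\le A$ let
$$X_s={}^s\{0,\dots,A^2-1\},\qquad Y_s={}^s\{0,\dots,A^2+A-1\},\qquad W_s={}^s\{0,\dots,A-1\}.$$
So $X_s+W_s\subseteq Y_s$. When $s=A$ we write $X,Y,W$.

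2) An *$(A,r)$-system* is a family
$$\bar\xi=\Big\langle \xi_\eta(u):\eta\in{}^r2,\ u\in\bigcup_{s<A}X_s\Big\rangle$$
of members of $\{0,\dots,A-1\}$. In a *random* system the entries are independent and uniform.

3) Given $\bar\xi$, for $\eta\in{}^r2$ and $u\in X_s$ define $\pi_\eta(u)\in Y_s$ by
$$\pi_\eta(u)(i)=u(i)+\xi_\eta(u\restriction i)\qquad(i<s).$$

**1.2 Fact.** 1) Each $\pi_\eta:X\to Y$ is strictly increasing.

2) $|Y_s|\le3|X_s|=3A^{2s}$ for $s\le A$.

*Proof.* 1) Suppose $x<x'$ first differ at $i$. Their images agree below $i$, and the same number is added to $x(i)$ and to $x'(i)$.

2) We have $(1+1/A)^s<3$. $\square_{1.2}$

**1.3 Definition.** Let $\Omega$ be a finite set and $E\subseteq\Omega\times\Omega$. A system $\bar\xi$ is *generic for* $(\Omega,E)$ if for all $f:X\to\Omega$ and $g:Y\to\Omega$,
$$\Pr_{\eta,x}\big[E\big(f(x),g(\pi_\eta(x))\big)\big]\ \le\ \Pr_{x,w}\big[E\big(f(x),g(x+w)\big)\big]+\frac14 .$$
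Here $\eta\in{}^r2$, $x\in X$ and $w\in W$.

**1.4 Claim.** *Assume $|\Omega|\ge2$ and $2^r\ge64A^4\ln|\Omega|$. Then for every $E\subseteq\Omega\times\Omega$, a random $(A,r)$-system is generic for $(\Omega,E)$ with probability at least $1/2$.*

*Proof.* For $s<A$ consider the following statement. Its variables range over $\eta\in{}^r2$, $u\in X_s$, $a<A^2$ and $c<A$.

$\boxtimes_s$ For all $f':X_{s+1}\to\Omega$ and $g':Y_{s+1}\to\Omega$,
$$\begin{aligned}
&\Pr_{\eta,u,a}\Big[E\big(f'(u^\frown\langle a\rangle),\ g'(\pi_\eta(u)^\frown\langle a+\xi_\eta(u)\rangle)\big)\Big]\\
&\qquad\le\Pr_{\eta,u,a,c}\Big[E\big(f'(u^\frown\langle a\rangle),\ g'(\pi_\eta(u)^\frown\langle a+c\rangle)\big)\Big]+\frac1{4A}.
\end{aligned}$$

We first bound the probability that $\boxtimes_s$ fails. We use Hoeffding's inequality [Ho]: the average of $m$ independent variables with values in $[0,1]$ exceeds its expectation by more than $\varepsilon$ with probability at most $e^{-2\varepsilon^2m}$.

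Condition on all entries $\xi_\eta(v)$ with $v$ of length $<s$. This fixes $\pi_\eta(u)$ for every $u\in X_s$. Fix also $f'$ and $g'$, and put
$$Z_{\eta,u}=\Pr_a\Big[E\big(f'(u^\frown\langle a\rangle),\ g'(\pi_\eta(u)^\frown\langle a+\xi_\eta(u)\rangle)\big)\Big].$$
The variable $Z_{\eta,u}$ depends only on $\xi_\eta(u)$, so these $2^rA^{2s}$ variables are independent. Their average is the first probability in $\boxtimes_s$, and its expectation is the second. Hence the inequality fails for this pair $(f',g')$ with probability at most
$$\exp\Big(-\frac{2^rA^{2s}}{8A^2}\Big)\le|\Omega|^{-8A^{2s+2}}.$$
By 1.2(2) there are at most $|\Omega|^{4A^{2s+2}}$ pairs $(f',g')$. So $\boxtimes_s$ fails with probability at most $|\Omega|^{-4A^{2s+2}}\le2^{-4A^2}$. Since $A2^{-4A^2}<1/2$, it suffices to prove:

$(*)$ if $\boxtimes_s$ holds for every $s<A$, then $\bar\xi$ is generic.

Let $f:X\to\Omega$ and $g:Y\to\Omega$ be arbitrary; they may depend on $\bar\xi$. For $s\le A$ define
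$$\beta_s=\Pr_{\eta,u,v,w}\Big[E\big(f(u^\frown v),\ g(\pi_\eta(u)^\frown(v+w))\big)\Big],$$
where $u\in X_s$, $v\in X_{A-s}$ and $w\in W_{A-s}$. The two probabilities in 1.3 are $\beta_A$ and $\beta_0$.

Let $s<A$. For each $v\in X_{A-s-1}$ and $w\in W_{A-s-1}$, apply $\boxtimes_s$ to
$$f'(z)=f(z^\frown v),\qquad g'(z)=g(z^\frown(v+w)),$$
and average over $v$ and $w$. We have
$$\pi_\eta(u^\frown\langle a\rangle)=\pi_\eta(u)^\frown\langle a+\xi_\eta(u)\rangle,$$
so the first probability in $\boxtimes_s$ averages to $\beta_{s+1}$. The sequences $\langle a\rangle^\frown v$ and $\langle c\rangle^\frown w$ are independent and uniform on $X_{A-s}$ and $W_{A-s}$, so the second averages to $\beta_s$. Therefore $\beta_{s+1}\le\beta_s+1/(4A)$. Summing over $s$ gives $\beta_A\le\beta_0+1/4$. $\square_{1.4}$

**1.5 Conclusion.** *Let $\bar\xi$ be generic for $(\Omega,E)$, and let $f:X\to\Omega$, $g:Y\to\Omega$. Assume*

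- *(a) for each $p\in\Omega$ there are at most $\Delta$ elements $q$ with $E(p,q)$;*
- *(b) $|g^{-1}(q)|\le M$ whenever $E(p,q)$ for some $p$;*
- *(c) $E(f(x),g(\pi_\eta(x)))$ holds for at least three quarters of the pairs $(\eta,x)$.*

*Then $A^A\le2M\Delta$.*

*Proof.* By (c) and genericity, $\Pr_{x,w}[E(f(x),g(x+w))]\ge1/2$. For a fixed $x$, the $A^A$ sequences $x+w$ are distinct. By (a) and (b), at most $M\Delta$ of them satisfy $E(f(x),g(x+w))$. $\square_{1.5}$

## §2 Non-Existence of Hosts for Two Queues and Three Stacks

We now join $x$ to $\pi_\eta(x)$ by a path of length $O(r)$ inside a subcubic graph. We can take $r=O(\log A)$, so in a graph of bounded degree such paths reach far fewer than $A^A$ vertices.

**2.1 Definition.** 1) A map $F$ from a graph $G$ to a graph $\Lambda$ is *$(L,M)$-regular* if adjacent vertices have images at distance $\le L$ and every fibre has at most $M$ elements. It is *regular* if this holds for some positive integers $L,M$ (see [BST]).

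2) A map from a connected graph $G$ to a metric space is a *coarse embedding* if

- (a) the distances between images of adjacent vertices are bounded, and
- (b) for each $t$, pairs of vertices whose images are within $t$ lie at bounded distance in $G$.

When $G$ has bounded degree, a coarse embedding of $G$ into a graph is regular.

3) Fix a linear order of the vertices. Edges $uv$ and $u'v'$ *nest* if $u<u'<v'<v$, and *cross* if $u<u'<v<v'$. A *queue* is a set of edges no two of which nest. A *stack* is a set of edges no two of which cross. The *queue number* is the least number of queues covering the edges, minimized over all orders. The *stack number* is defined likewise.

**2.2 Definition.** 1) A graph is *layered* if its vertices are partitioned into finite linearly ordered sets $V_0,V_1,\dots$ and every edge joins consecutive layers. The edges between $V_i$ and $V_{i+1}$ form *step* $i$.

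2) A subset of step $i$ is *monotone* if it has no edges $uv,u'v'$ with $u<u'$ in $V_i$ and $v'<v$ in $V_{i+1}$.

3) A layered graph is *fair* if every step is a union of two monotone sets. It is *good* if, in addition, every odd step is monotone.

4) $H^{(\lambda)}$ is obtained from $H$ by replacing every edge with a path of length $\lambda$.

**2.3 Fact.** 1) A good graph has queue number $\le2$ and stack number $\le3$.

2) If $H$ is fair and $\lambda\ge2$ is even, then $H^{(\lambda)}$ is good.

*Proof.* 1) List the layers one after another. Edges of different steps do not nest, and neither do edges of one monotone set. So two queues suffice.

Now reverse the order inside each odd layer. Two edges of a monotone set then nest or share an end, so they do not cross. Steps whose indices differ by at least 2 occupy disjoint intervals. Use two stacks for the even steps and a third for the odd steps.

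2) Order the edges of step $i$ by their ends in $V_{i+1}$, breaking ties by their ends in $V_i$. Insert $\lambda-1$ copies of this ordered set as layers between $V_i$ and $V_{i+1}$. Of the resulting $\lambda$ steps, all but the first are monotone. The first has the even index $\lambda i$, and it is a union of two monotone sets.

[Why? If $uv$ and $u'v'$ lie in one monotone set and $u<u'$, then $v\le v'$. So $uv$ precedes $u'v'$ in the new layer.] $\square_{2.3}$

**2.4 Definition.** For an $(A,r)$-system $\bar\xi$, the graph $H_{\bar\xi}$ consists of four parts.

- (a) For each $x\in X$, a binary tree with vertices $s(\nu,x)$, where $\nu\in{}^{\le r}2$. The vertex $s(\nu,x)$ is joined to $s(\nu^\frown\langle i\rangle,x)$ for $i=0,1$.
- (b) For each $y\in\bigcup_\eta\pi_\eta[X]$, a similar tree with vertices $t(\nu,y)$.
- (c) An edge from $s(\eta,x)$ to $t(\eta,\pi_\eta(x))$, for each $\eta\in{}^r2$ and $x\in X$.
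- (d) One more tree. Put $b=\lceil\log|X|\rceil$ and fix an increasing injection $x\mapsto\hat x$ of $X$ into ${}^b2$. Take the tree of initial segments of the sequences $\hat x$, and identify its leaf $\hat x$ with $s(\langle\rangle,x)$.

The *root* of $H_{\bar\xi}$ is the root of the tree in (d). Let $P_{\eta,x}$ be the path of length $2r+1$ which runs from $s(\langle\rangle,x)$ to $s(\eta,x)$, along the edge in (c), and on to $t(\langle\rangle,\pi_\eta(x))$.

**2.5 Fact.** 1) $H_{\bar\xi}$ is subcubic and fair. Its first layer is the root alone. The root and the vertices of the last layer have degree $\le2$.

2) Every vertex is within distance $b+3r+1$ of the root.

3) $H^{(2)}_{\bar\xi}$ has at most $25\cdot2^r|X|$ vertices. Each of them lies on at most $2^r$ of the subdivided paths $P_{\eta,x}$.

*Proof.* 1) The degree bounds hold because each $\pi_\eta$ is injective. The layers are:

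- the levels $0,\dots,b-1$ of the tree in (d), ordered lexicographically;
- the vertices $s(\nu,x)$ with $\nu$ of length $j$, for $j=0,\dots,r$;
- the vertices $t(\nu,y)$ with $\nu$ of length $j$, for $j=r,\dots,0$.

Layers of the last two kinds are ordered first by $\nu$, and then by $x$ or $y$. The steps in (d) are monotone. In (a) and (b), the edges of a step with a fixed $i\in\{0,1\}$ form a monotone set. The step in (c) is monotone by 1.2(1).

2) Every $s(\nu,x)$ is within $b+r$ of the root. Every $t(\langle\rangle,y)$ ends some $P_{\eta,x}$, so it is within $b+2r+1$. The rest of its tree is within a further distance $r$.

3) By 1.2(2), $H_{\bar\xi}$ has at most
$$2|X|+2^{r+1}|X|+3\cdot2^{r+1}|X|\le10\cdot2^r|X|$$
vertices, hence at most $15\cdot2^r|X|$ edges. For a fixed $\eta$ the paths $P_{\eta,x}$ are pairwise disjoint, since $\pi_\eta$ is injective. $\square_{2.5}$

**2.6 Definition.** 1) Put $r_A=\lceil9\log A\rceil$ and $\lambda_A=2\lceil\sqrt A\,\rceil$. A *block of order $A$* is a graph $H_{\bar\xi}^{(\lambda_A)}$, where $\bar\xi$ is an $(A,r_A)$-system. It is a *random* block if $\bar\xi$ is random.

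2) Let $B_0,B_1,\dots$ be blocks whose orders $A_j$ tend to infinity. Their *chain* is obtained from their disjoint union by joining the first vertex of the last layer of $B_j$ to the root of $B_{j+1}$, by a path of length $\lambda_{A_j}$.

By 2.5(2), a block of order $A$ lies within distance $O(A^{3/2}\log A)$ of its root. This is at most $A^2$ for large $A$.

**2.7 Fact.** Every chain is connected and subcubic, with queue number $\le2$ and stack number $\le3$. It has asymptotic dimension 1, and its balls grow subexponentially, uniformly in the centre.

*Proof.* Every block and every joining path has an even number of steps. So the chain is good, and the first sentence follows from 2.3 and 2.5.

A chain arises from a subcubic graph by replacing the edges with paths, which we call *threads*. For each $\lambda$, only finitely many threads, say $c_\lambda$, have length less than $\lambda$. A geodesic of length $t$ therefore meets at most $c_\lambda+t/\lambda+1$ vertices of degree 3. So at most $3\cdot2^{c_\lambda+t/\lambda+1}$ such geodesics start at any vertex. As $\lambda$ is arbitrary, the growth is uniformly subexponential.

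Given an integer $R\ge1$, cut each thread having at least $6R$ vertices into an odd number $\ge3$ of intervals, each with between $2R$ and $4R$ vertices. Colour these intervals $0,1,0,\dots,1,0$, and give all remaining vertices colour 0. Only finitely many threads were left uncut, so the monochromatic components have uniformly bounded diameter. Distinct components of one colour are more than $R$ apart. Thus the asymptotic dimension is at most 1. It is not 0, as the chain is connected and unbounded. $\square_{2.7}$

**2.8 Claim.** *Let $\Lambda$ be a graph of bounded degree, $o$ a vertex of $\Lambda$, and $L,M$ positive integers. For every large enough $A$, a random block of order $A$ satisfies the following with probability at least $1/2$:*

$(*)$ *no $(L,M)$-regular map from the block to $\Lambda$ sends the root to within distance $A^4$ of $o$.*

*Proof.* Let $D$ bound the degrees of $\Lambda$. Implied constants below depend only on $D$ and $L$.

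Let $U$ be the ball of radius $A^4+LA^2$ about $o$. Let $\Omega=U\cup\{\star\}$, where $\star$ is a new point. Put
$$\ell=L\lambda_A(2r_A+1),\qquad E=\{(p,q)\in U\times U:d_\Lambda(p,q)\le\ell\}.$$
These do not depend on the block. We have $\ln|\Omega|=O(A^4)$ and $2^{r_A}\ge A^9$. So for large $A$, by 1.4, the system $\bar\xi$ is generic for $(\Omega,E)$ with probability at least $1/2$.

Suppose $\bar\xi$ is generic and $F$ is a map forbidden by $(*)$. For large $A$ its range lies in $U$. Define
$$f(x)=F(s(\langle\rangle,x)),\qquad g(y)=F(t(\langle\rangle,y)),$$
with $g(y)=\star$ if the block has no vertex $t(\langle\rangle,y)$.

The subdivided path $P_{\eta,x}$ shows that $E(f(x),g(\pi_\eta(x)))$ holds for every $\eta$ and $x$. Every fibre of $g$ over $U$ has at most $M$ elements. Hence 1.5 gives
$$A^A\le2M(D+1)^\ell .$$
But $\ell=O(\sqrt A\log A)$, so this is false for large $A$. $\square_{2.8}$

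**2.9 Conclusion.** *Let $\Lambda_0,\Lambda_1,\dots$ be countable graphs, each of bounded degree. Then some chain has no regular map to any $\Lambda_i$. In particular $(*)_1$ holds.*

*Proof.* Let $G$ be the chain of independent random blocks of orders $2,3,4,\dots$. The root of the block of order $A$ is at distance $O(A^3)$ from the first root.

Fix $i$, a vertex $o$ of $\Lambda_i$, and $L,M$. Suppose an $(L,M)$-regular map $G\to\Lambda_i$ sends the first root to $o$. For all large $A$ it sends the root of the block of order $A$ to within $A^4$ of $o$. So $(*)$ of 2.8 fails for all large $A$. By 2.8 and independence, this has probability zero.

There are only countably many choices of $(i,o,L,M)$, so almost every $G$ is as required. Now use 2.7. $\square_{2.9}$

For homogeneous targets a single graph works against all of them.

**2.10 Conclusion.** *There is a chain $G^*$ with no coarse embedding into any metric space $Z$ such that*

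- *(a) closed balls of $Z$ are compact, and*
- *(b) the isometry group of $Z$ is transitive.*

*In particular $(*)_2$ holds.*

*Proof.* There are finitely many blocks of each order. Let $G^*$ be the chain of all blocks, listed by increasing order.

Suppose $\varphi:G^*\to Z$ is a coarse embedding, with images of adjacent vertices at distance $\le\rho$. Choose $o\in Z$ and a maximal $1$-separated set $S$ containing $o$. Let $\Lambda$ be the graph on $S$ joining distinct points at distance $\le\rho+2$. All closed balls of a given radius in $Z$ are compact and mutually isometric, so $\Lambda$ has bounded degree. Choose $p:Z\to S$ moving each point by less than 1; then $p(o)=o$.

For a block $B$, take an isometry $\gamma_B$ which sends the $\varphi$-image of its root to $o$. Put $F_B=p\circ\gamma_B\circ\varphi$ on $B$. Adjacent vertices go to equal or adjacent vertices of $\Lambda$.

If $F_B(u)=F_B(v)$, then $\varphi(u)$ and $\varphi(v)$ are within distance 2. So $d_{G^*}(u,v)$ is bounded independently of $B$. As $G^*$ is subcubic, there is one $M$ such that every $F_B$ is $(1,M)$-regular. Each $F_B$ sends the root to $o$, contradicting 2.8.

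Finally, every locally compact second countable group has a compatible left-invariant metric with compact closed balls [St]. Its coarse structure is given by any such metric, and (a) and (b) hold for it. $\square_{2.10}$

The next fact shows that 2.9 is sharp. It is folklore (compare [BST]), and we include the argument for completeness.

**2.11 Fact.** For every $d$, some countable graph of bounded degree contains as a subgraph every connected graph of maximum degree $\le d$ whose finite subgraphs are planar.

*Proof.* A finite connected planar graph $G$ of maximum degree $\le d$ is a subgraph of a triangulation whose degrees are bounded in terms of $d$ [KB]. Insert a new triangle in one face, joined to that face by six edges, and make it the outer face. Now all vertices of $G$ are interior.

By Koebe's theorem the triangulation is the tangency graph of a packing of discs in the plane, with centres $c_v$ and radii $\rho_v$. By the ring lemma [RS], the ratio of the radii at adjacent interior vertices is bounded in terms of the degrees.

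Send $v$ to the point $(c_v,\rho_v)$ of the upper half-space $\mathbb H^3$. The distance $\delta$ between the images of distinct vertices $u,v$ satisfies
$$\cosh\delta\ge1+\frac{\rho_u}{\rho_v}+\frac{\rho_v}{\rho_u}\ge3,$$
with equality in the first inequality for tangent discs. So distinct vertices are more than 1 apart, and adjacent ones are within some $R=R(d)$.

Fix a maximal $\frac12$-separated set $S\subseteq\mathbb H^3$ and a point $o\in S$. Join points of $S$ at distance $\le R+1$; this graph has bounded degree. Move a chosen vertex of $G$ to $o$ by an isometry, and then move every vertex to a nearest point of $S$. This embeds $G$ as a subgraph. For infinite $G$, apply this to the balls about one vertex and use König's lemma. $\square_{2.11}$

## §3 Lower Bounds for Finite Universal Graphs

For planar graphs of bounded degree on $n$ vertices there is a universal graph with $O(n)$ edges [Ca]. Here we show that with two queues and three stacks even $n(\log n)^{O(1)}$ edges are too few.

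**3.1 Definition.** A finite graph is *$n$-universal* if it contains as a subgraph every connected subcubic graph with at most $n$ vertices, queue number $\le2$ and stack number $\le3$.

**3.2 Claim.** *There is $c>0$ such that for all large $n$ and every $n$-universal graph $\Lambda$:*

*1) $\Lambda$ has at least $n^{1+c/\log\log n}$ edges.*

*2) If $\Lambda$ has $N$ vertices and maximum degree $D$, then $\log D\cdot\log\log N\ge c\log n$.*

*Proof.* Throughout, $n$ is large. Since $\Lambda$ contains a path on $n$ vertices, it has at least $n$ vertices and at least $n/2$ edges. We use

$(*)$ $\quad(A+1)^{2A+2}\le8(A+1)^2A^{2A}$.

1) Let $\Lambda$ have $dn$ edges. We may assume that $d\le n$ and that there are no isolated vertices. So $\Lambda$ has at most $2n^2$ vertices.

Let $r$ be least with $2^r\ge(\log n)^6$, and let $A$ be largest with $25\cdot2^rA^{2A}\le n$. Then $A\le\log n$, and by $(*)$,
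$$|X|=A^{2A}\ge\frac n{(\log n)^9}.$$
Put $D_0=\lceil8d(\log n)^9\rceil$, and let $Q$ be the set of vertices of degree greater than $D_0$. Then
$$|Q|\le\frac{2dn}{D_0}\le\frac{|X|}4.$$

Let $\Omega=V(\Lambda)\cup\{\star\}$. Let $E$ consist of the pairs of vertices of $\Lambda-Q$ at distance $\le4r+2$ in $\Lambda-Q$. Since $2^r\ge64A^4\ln|\Omega|$, by 1.4 some $(A,r)$-system $\bar\xi$ is generic for $(\Omega,E)$.

By 2.3 and 2.5, $H_{\bar\xi}^{(2)}$ embeds in $\Lambda$ as a subgraph. Define $f$ and $g$ from this embedding as in 2.8. By 2.5(3), at most $2^r|Q|\le2^r|X|/4$ of the subdivided paths $P_{\eta,x}$ have an image meeting $Q$. So 1.5 applies with $M=1$ and gives
$$A^A\le2(D_0+1)^{4r+2}.$$
Here $\log(A^A)\ge\frac13\log n$ and $r=O(\log\log n)$. Hence $\log D_0\ge c'\log n/\log\log n$ for an absolute constant $c'>0$. Since $\log d\ge\log D_0-O(\log\log n)$, part 1 follows.

2) As $\log D\ge1$, we may assume $\log\log N\le\frac1{20}\log n$. Let $A$ be largest with $A^{2A}\le n^{1/2}$. Then $A\le\log n\le\log N$, and $A^A\ge n^{1/5}$ by $(*)$.

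Let $r$ be least with $2^r\ge64A^4\ln(N+1)$. Then
$$2^r\le(\log N)^6\le n^{3/10},$$
so $25\cdot2^r|X|\le n$.

Take $\Omega=V(\Lambda)\cup\{\star\}$, and let $E$ consist of the pairs at distance $\le4r+2$ in $\Lambda$. Choose a generic system by 1.4 and embed $H_{\bar\xi}^{(2)}$ in $\Lambda$. As before, 1.5 gives
$$n^{1/5}\le A^A\le2(D+1)^{4r+2}.$$
Since $r\le6\log\log N$, part 2 follows. $\square_{3.2}$

**3.3 Concluding Remarks.** 1) For fixed $D\ge3$, an $n$-universal graph of maximum degree $D$ needs at least $2^{n^{c/\log D}}$ vertices, by 3.2(2). The disjoint union of all the required graphs shows that $2^{O(n)}$ vertices suffice.

2) The proof of 2.9 shows that each countable graph of bounded degree receives only a null set of the random chains. So 2.9 holds for every family of fewer than $\operatorname{cov}(\mathcal N)$ such graphs, where $\mathcal N$ is the ideal of Lebesgue null sets.

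3) Finitely generated solvable groups have finite twin-width [BGTT], so it is natural to ask whether one finitely generated group coarsely contains them all. Our results do not decide this, because we do not realize the blocks inside a solvable group.
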